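# Methods for Sustaining Two-Dimensional Quantum Turbulence: An Exact Steady State and an Inverse Energy Flux in a Vortex Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered vortex distributions are readily created in oblate Bose-Einstein condensates, but they decay once the stirring ends. Here we describe methods for sustaining them, and prove that these methods work in a dissipative point-vortex model with finite cores. Random injection of like-sign vortex pairs, together with a source that replaces losses at the wall, exactly offsets mutual friction and annihilation. We find the resulting steady state in closed form, for any mean vortex number and friction strength. We then add a weakly biased small-scale forcing. To first order in the bias, and for weak friction, a fraction of the added power flows to larger scales, and this fraction stays bounded away from zero as the dissipation vanishes and the system grows. In a strong background current the fraction approaches one over a wide range of scales. No closure or ergodic hypothesis is used.

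## 1. Introduction

Highly oblate Bose-Einstein condensates (BECs) allow two-dimensional quantum turbulence (2DQT) to be examined one vortex at a time. They are therefore a natural setting for testing Kraichnan's inverse energy cascade [1] and Onsager's picture of vortex aggregation [2].

Wilson, Samson, Newman, Neely and Anderson [3] showed that trap modulation, rotation, laser pulses and stirring can each fill a BEC with a disordered vortex distribution, which they took as the signature of 2DQT. These distributions were transient. The authors left open how forcing and dissipation could be balanced to give a steady state, and whether such a state would carry energy to large scales.

### 1.1 Steady forcing of 2DQT

We address both questions within a vortex model, and obtain three results.

1. An explicit injection rule takes a vortex-free condensate to a disordered steady state whose full probability distribution is known (Sec. 4).
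2. A small-scale bias added to this state drives a steady upscale energy flux, with a lower bound that survives the limit of vanishing dissipation (Sec. 5).
3. In a strong persistent current, the flux equals the added power across a range of scales that widens with the system size (Sec. 6).

We first review earlier work and define the model. We then describe each method and derive its properties, and conclude with the questions that remain open. No experiments or simulations are reported.

## 2. Overview of Earlier Work

### 2.1 Experiments and simulations

Progress since Ref. [3] is reviewed in Ref. [4]. Laser beams can now create and position vortices of chosen sign [5,6]. Onsager clusters and upscale energy transfer have been observed, in flows that evolve freely after stirring [7–9]. Sustained cascades have been realized for waves [10]. Forced vortex turbulence has been studied extensively by simulation, both with the Gross-Pitaevskii equation [11] and with point vortices [12–14].

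### 2.2 Analytical results

Uncorrelated vortices are stationary under the undamped dynamics, by Liouville's theorem. The closest antecedent of our first result is due to Grotto [15]. He constructed Poissonian stationary states in which vortices are created at random and their circulations then decay continuously. That damping is unavailable in a superfluid, where circulation is quantized and vortices are lost through friction and annihilation.

For the energy flux, Bedrossian *et al.* [16] derived the cascade laws under hypotheses on where the dissipation occurs. Sznitman and Widmayer [17] proved condensation into low modes for a truncated Navier-Stokes system with an added random stirring of the modes. Nguyen [18] proved inverse transfer during a transient three-vortex collapse. We know of no earlier exact steady state with mutual friction and annihilation. Nor do we know of a lower bound, uniform in damping and system size, on the steady inverse flux of a vortex gas.

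Several of our tools are borrowed. Counting annihilations by the flux of a Coulomb field goes back to Langevin [19], and Liouville's theorem is applied to Newtonian gradient flows in Ref. [20]. Section 5 adapts the test-function bounds used for transport coefficients [21], the symmetrization of the vortex interaction [22], and Fjørtoft's argument against downscale transfer [23]. The mechanism in Sec. 6 is known from the theory of eddies in a mean shear [24], and the limiting argument there is standard for strong advection [25].

## 3. Model Setup

We consider a uniform BEC of areal density $\rho_0$ in a hard-walled disk of radius $R$. The units of length, time and energy are $R$, $mR^2/\hbar$ and $2\pi\hbar^2\rho_0/m$. Vortices have signs $\kappa_i=\pm1$ and positions $z_i$ in the unit disk, written as complex numbers where convenient. We use the dissipative point-vortex model [26], smoothed over a core size $a\le1/4$.

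Let $\phi$ be a smooth radial profile of unit integral, strictly decreasing for $r<1$ and zero for $r\ge1$. Set $\phi_a(x)=a^{-2}\phi(x/a)$ and $g_a=-\ln|\cdot|*\phi_a$. Then $-\Delta g_a=2\pi\phi_a$, and $g_a(x)=-\ln|x|$ for $|x|\ge a$. The energy, including images, is

$$
H=\sum_{i<j}\kappa_i\kappa_jG_a(z_i,z_j)+\sum_iU(z_i), \tag{1}
$$

$$
G_a(x,y)=g_a(x-y)-g_a(1-x\bar y),\qquad U(x)=\tfrac12\ln(1+a-|x|^2).
$$

The vortices move according to

$$
\dot z_i=\kappa_i\nabla_i^\perp H-\gamma\chi(z_i)\nabla_iH, \tag{2}
$$

where $\nabla^\perp=(\partial_2,-\partial_1)$ and $\gamma$ is the mutual friction coefficient. The smooth radial factor $\chi$ equals one for $r\le1-a$, is positive for $r<1$, and decreases to zero at the wall. Since $G_a$ vanishes at the wall, the flow (2) never leaves the disk.

With $\psi(x)=\sum_j\kappa_jG_a(x,z_j)$, define

$$
\begin{aligned}
K(x,y)&=-\chi(x)\Delta_xG_a-\chi(y)\Delta_yG_a,\\
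\sigma(x)&=-\chi\Delta U=\frac{2(1+a)\chi(x)}{(1+a-|x|^2)^2},\\
w_\kappa(x)&=\nabla\chi\cdot\nabla(U+\kappa\psi).
\end{aligned} \tag{3}
$$

We have $-\Delta_xG_a=2\pi[\phi_a(x-y)-|y|^2\phi_a(1-x\bar y)]$ and $|1-x\bar y|\ge|x-y|$. Hence $0\le K\le4\pi\phi_a(x-y)$, with equality on the right away from the wall. We write $w_i$ for $w_{\kappa_i}(z_i)$ evaluated in the field of the other vortices, and $w^\pm=\max(\pm w,0)$.

Vortices are lost in two ways. Vortex $i$ is absorbed by the wall at rate $\gamma w_i^+$, which removes the outward frictional current as $\chi$ switches it off. An opposite-sign pair annihilates at rate $\gamma K_{\rm ann}$, where $K_{\rm ann}\ge K$ is any bounded symmetric function.

The choice $K_{\rm ann}=K$ reproduces the usual lifetime of an isolated dipole. Let $M(r)$ be the integral of $\phi_a$ within radius $r$. The dipole shrinks as $\dot r=-2\gamma M/r$ and annihilates at rate $2\gamma M'/r$. Starting from $r_0\ge a$, it reaches size $r$ with probability $M(r)$. Its mean lifetime is therefore $r_0^2/4\gamma$, exactly the collapse time of a point dipole.

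We treat the optical placement and removal of vortices as instantaneous, with any net circulation exchanged through the wall. Finally, $\mu$ denotes the distribution in which the vortices of each sign form independent Poisson processes of density $n$. Under $\mu$ the mean vortex number is $\bar N=2\pi n$.

## 4. Generating a Steady State by Injecting Like-Sign Pairs

### 4.1 Overview of the method

Away from cores and walls, friction preserves phase-space volume because the vortex interaction is harmonic. Volume disappears where opposite vortices meet, and an equal volume emerges where like vortices separate. The forcing should fill the emerging volume. We therefore inject, at random times:

- **(a)** like-sign pairs at $(x,y)$, at rate $\tfrac12\gamma n^2K\,dx\,dy$ for each sign;
- **(b)** single vortices, at rate $\gamma n\sigma\,dx$ for each sign;
- **(c)** dipoles, at rate $\gamma n^2(K_{\rm ann}-K)\,dx\,dy$, which vanishes if $K_{\rm ann}=K$;
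- **(d)** vortices of sign $\kappa$ in the wall layer, at rate $\gamma n\,w_\kappa^-\,dx$.

The pairs in (a) have overlapping cores, so they are doubly quantized vortices about to split. Only (d) depends on the current configuration, and we show below that it is a small correction.

**Result 1.** *For all $n>0$ and $\gamma>0$, the distribution $\mu$ is stationary. Starting from the vortex-free state, or from $\mu$-almost any configuration, the distribution converges to $\mu$ in total variation. With (d) retained, no other configuration-independent injection rates, for groups of any size, make $\mu$ stationary.*

### 4.2 Derivation

**Stationarity.** Let $V$ be the vector field in Eq. (2). Its Hamiltonian part is divergence-free, so

$$
\gamma^{-1}\operatorname{div}V=\sum_{i<j}\kappa_i\kappa_jK(z_i,z_j)+\sum_i\big[\sigma(z_i)-w_i\big]. \tag{4}
$$

A probability density $f$ relative to $\mu$ obeys

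$$
\partial_tf+V\cdot\nabla f+(\operatorname{div}V+q)f=\mathcal Gf, \tag{5}
$$

where $q$ is the total rate of jumps out of a configuration and $\mathcal G$ is the positive gain operator. Adding the loss and injection rates gives

$$
\frac q\gamma=\sum_{\rm opp}K_{\rm ann}+\sum_iw_i^++n^2\!\iint K_{\rm ann}+2n\!\int\sigma+n\sum_\kappa\int w_\kappa^- ,
$$

where "opp" denotes opposite-sign pairs.

Each additional vortex multiplies the weight of a configuration under $\mu$ by $n$. At $f=1$, each $j$-vortex group that could just have been injected thus contributes its injection rate density divided by $n^j$. For (a), both orderings of the pair count. A loss of $j$ vortices contributes $n^j$ times its rate, integrated over their positions. Hence

$$
\frac{\mathcal G1}\gamma=\sum_{\rm like}K+\sum_{\rm opp}(K_{\rm ann}-K)+\sum_i\big[\sigma(z_i)+w_i^-\big]+n^2\!\iint K_{\rm ann}+n\sum_\kappa\int w_\kappa^+ .
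$$

Subtracting, we find

$$
\mathcal G1-q-\operatorname{div}V=\gamma n\Big[\sum_\kappa\int w_\kappa-2\int\sigma\Big]=2\gamma n\int\nabla\cdot(\chi\nabla U)=0. \tag{6}
$$

The field $\psi$ has cancelled in the sum over signs, and the last integral vanishes because $\chi=0$ at the wall. Thus $f=1$ solves Eq. (5).

To see that this solution is the law of the process, start from $\mu$ and integrate Eq. (5) along the flow. Iteration gives $f=\sum_kf^{(k)}$, where $f^{(k)}\ge0$ is the contribution of histories with $k$ jumps. The constant $1$ solves the same integral equation, so by induction every partial sum is at most $1$.

The injection rate grows at most linearly with the vortex number, and each loss removes at least one vortex. Only finitely many jumps therefore occur in a finite time, so $f$ has total mass one. Together with $f\le1$, this gives $f=1$.

**Convergence.** The vortex-free state $\emptyset$ has probability $e^{-\bar N}>0$ under $\mu$. By Poincaré recurrence, a process started at $\emptyset$ is almost surely found there again at arbitrarily late times.

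Now consider histories that start at $\emptyset$ and contain only $N$ injections of type (b) before $t=1$. For fixed injection times and signs, the map from injection points to final positions is a composition of flows, hence a diffeomorphism. Since $\sigma>0$ inside the disk, the distribution at $t=1$ has positive density almost everywhere. Almost every configuration must then reach $\emptyset$ with probability one, since otherwise $\emptyset$ would not be recurrent.

Returns to $\emptyset$ divide the evolution into independent cycles. The cycle length has a density, because each cycle begins with an exponential waiting time. Its mean is finite, since otherwise the probability of $\emptyset$ in the stationary process would tend to zero. A regenerative process with these two properties converges in total variation, to the same limit for every initial law that reaches the regeneration state almost surely [27]. The stationary law $\mu$ is one such initial law, so the limit is $\mu$.

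**Uniqueness of the rates.** Change the injection rate density of each group $Y$ by $\delta B(Y)$. Stationarity then requires

$$
\sum_{\emptyset\ne Y\subset X}n^{-|Y|}\,\delta B(Y)=\text{constant}
$$

for almost every configuration $X$. Taking $X=\emptyset$ shows that the constant is zero. Induction on $|X|$ then gives $\delta B=0$. ∎

### 4.3 Implications for experiments

Since $\iint K=4\pi^2[1+O(a)]$, the total rate $\mathcal R$ of like-sign pair injection is, in laboratory units,

$$
\mathcal R=\frac{\gamma\hbar}{mR^2}\,\bar N^2\,[1+O(a)]. \tag{7}
$$

For $^{87}$Rb with $R=50\ \mu$m and $\gamma=0.01$ [28], holding $\bar N=50$ takes about seven pairs per second. Source (b) has total rate at most $2\gamma\bar N/a$ in our units. For a 1-$\mu$m core this is at most 15 vortices per second, mostly near the wall. By the last part of Result 1, the like-sign pairs cannot be replaced by dipoles.

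Source (d) acts only where the flow along the wall exceeds $|U'|\ge(1-a)/3a$, a speed comparable to that of sound. To bound its rate, note that

$$
\sum_\kappa w_\kappa^-\le\frac{|\nabla\chi|\,|\nabla\psi|^2}{4|U'|},
$$

and that the mean of $|\nabla\psi|^2$ is $2n\int|\nabla G_a|^2\,dy=O(n|\ln a|)$. The mean rate of (d) is therefore only $O(a|\ln a|)\,\mathcal R$.

The steady vorticity has a white spectrum, which gives $E(k)\simeq\bar N/2k$ for $1\ll k\ll1/a$. The state meets the disorder criterion of Ref. [3] indefinitely, but it carries no mean energy flux. We next use it as the base for a state that does.

## 5. Generating an Inverse Energy Flux with Small-Scale Forcing

### 5.1 Overview of the method

We keep the forcing of Sec. 4 and add a local operation. Points $p$ in the plane are selected at rate $\alpha/\pi d^2$ per unit area. At each selection, the vortices within distance $d$ of $p$ are removed and the patch is refilled. Each vortex is thus extracted at rate $\alpha$, which acts as a linear drag.

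The new positions are Poisson distributed with density $2n$. Their signs are drawn with probability proportional to $e^{\epsilon\Phi_p}$, where

$$
\Phi_p=\sum_{i<j\ \text{in the patch}}\kappa_i\kappa_j\,b(z_i,z_j). \tag{8}
$$

The bias $b$ is bounded and symmetric, and vanishes for $|x-y|\ge d$. The new pattern is independent of the old one. From here on we assume $d\ge4a$, and $c,C$ denote positive constants that depend only on $\phi$.

Write $(F,F')$ for the mean of $FF'$ under $\mu$, and $\|F\|$ for the associated norm. For a symmetric kernel $k$ of $j$ positions, define

$$
I(k)=\sum_{i_1<\dots<i_j}\kappa_{i_1}\cdots\kappa_{i_j}\,k(z_{i_1},\dots,z_{i_j}).
$$

Averaging over signs shows that terms with different numbers of sign factors are orthogonal, and that

$$
\|I(k)\|^2=\frac{(2n)^j}{j!}\int k^2. \tag{9}
$$

Let $E_p$ average over the contents of a patch. Unbiased refilling has generator $-S$, where

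$$
S=\frac{\alpha}{\pi d^2}\int(1-E_p)\,dp
$$

is bounded and self-adjoint. Every square-integrable function of a Poisson process has an orthogonal expansion in $j$-point Wiener-Itô integrals [29], of which $I(k)$ is an example. The operator $E_p$ sets such a kernel to zero whenever one of its arguments lies in the patch.

It follows that $S$ multiplies a $j$-point kernel by $\alpha/\pi d^2$ times the area of the union of $j$ disks of radius $d$. This factor lies between $\alpha$ and $j\alpha$, so $S\ge\alpha$ on functions of zero mean. For $j=2$ the factor is $\alpha(2-\lambda)$, where $\lambda(x,y)$ is the fractional overlap of the two disks. Note that $\lambda>1/3$ for $|x-y|\le d$.

### 5.2 The steady state and its energy budget

At $\epsilon=0$ the generator is

$$
\mathcal L=\mathcal L_H+\gamma\mathcal L_1-S.
$$

Here $\mathcal L_H$ describes the Hamiltonian motion and is antisymmetric. The operator $\mathcal L_1$ contains the friction, the losses and sources (a)–(d), and is independent of $\gamma$ and $\alpha$. By Result 1, or by Liouville's theorem if $\gamma=0$, the operator $\mathcal L_H+\gamma\mathcal L_1$ generates a contraction semigroup on $L^2(\mu)$. Hence $\|e^{t\mathcal L^*}\|\le e^{-\alpha t}$ on functions of zero mean.

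Let $\nu_p$ be the density of the biased refill relative to the unbiased one. For a patch with $N$ vortices, $\nu_p\le2^N$, and $|\partial_\epsilon^2\nu_p|$ is at most a constant times $N^42^N$. Therefore $\nu_p=1+\epsilon\Phi_p+O(\epsilon^2)$ in $L^2(\mu)$. The bias adds to $\mathcal L^*$ the operator

$$
T=\frac{\alpha}{\pi d^2}\int(\nu_p-1)E_p\,dp .
$$

Since $\nu_p$ and $E_pf$ are independent, $T$ has norm $O(\epsilon)$ and $Tf$ has zero mean. Also,

$$
T1=\epsilon A+O(\epsilon^2),\qquad A=\alpha I(\lambda b).
$$

For $\|T\|<\alpha$, every square-integrable initial density, including that of the vortex-free state, thus converges exponentially to

$$
f=1+(-\mathcal L^*-T)^{-1}T1=1+\epsilon u+O(\epsilon^2),\qquad -\mathcal L^*u=A.
$$

We need only two properties of $u$:

$$
(u,\mathcal LF)=-(A,F), \tag{10}
$$

$$
\alpha\|u\|^2\le(u,Su)\le(u,A). \tag{11}
$$

Equation (11) follows from the contraction property. Equation (10) holds for every smooth $F$ that, along with its gradient, is polynomially bounded in the vortex number. Such functions lie in the domain of $\mathcal L$ by Dynkin's formula.

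The interaction energy at scales below $\ell$, for $a\le\ell\le1$, is the part that is lost when the interaction is smoothed over $\ell$:

$$
H_\ell=I(G_a-G_\ell).
$$

Its kernel vanishes for $|x-y|\ge\ell$, and is otherwise bounded by $C\ln(e\ell/|x-y|)$. Hence

$$
\sup_x\int(G_a-G_\ell)^2\,dy\le C\ell^2,\qquad \|H_\ell\|\le Cn\ell. \tag{12}
$$

The Hamiltonian motion conserves $H$, so it transfers energy upward through the scale $\ell$ at the rate $-\mathcal L_HH_\ell$. To first order in $\epsilon$, the steady mean of this flux is $\epsilon\Pi(\ell)$, and the power added by the bias below $\ell$ is $\epsilon P(\ell)$, where

$$
\Pi(\ell)=-(u,\mathcal L_HH_\ell),\qquad P(\ell)=(A,H_\ell).
$$

Taking $F=H_\ell$ in Eq. (10) gives the energy budget

$$
\Pi(\ell)=P(\ell)-(u,SH_\ell)+\gamma(u,\mathcal L_1H_\ell). \tag{13}
$$

### 5.3 A lower bound on the flux

We choose $b=(2-\lambda)(G_a-G_d)/\lambda$ for $|x-y|<d$, which favors like signs at short distances. This choice gives $A=SH_d$.

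**Result 2.** *There is a constant $d_0>0$, depending only on $\phi$, with the following property. Let $4a\le d\le d_0$, $0<\alpha\le\sqrt n/d$ and $0\le\gamma\le\gamma_0\alpha$, where $\gamma_0>0$ depends on $n$, $d$ and the core and wall model, but not on $\alpha$. Then*

$$
\Pi(d)\ \ge\ c\,\frac{nd^2}{1+nd^2}\,P(d)\ >\ 0, \tag{14}
$$

*whereas $|\Pi(\ell)|\le C(\ell/d)P(d)$ for $a\le\ell\le d$.*

The quantity $\sqrt n/d$ is the eddy turnover rate at the forcing scale, and $nd^2$ measures the number of vortices in a patch. The fraction in Eq. (14) is independent of the drag, the core size and the ratio of system size to forcing scale.

The proof uses a three-vortex observable, constructed in Sec. 5.4.

**Lemma.** *There is a smooth three-point kernel $W$ such that $F=I(W)$ satisfies*

$$
|(H_d,\mathcal L_HF)|\ge cn^3d^2,\qquad \|F\|^2\le Cn^3d^4,\qquad \|\mathcal L_HF\|^2\le Cn^3(1+nd^2).
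$$

*Proof of Result 2.* Set $v=H_d-u$. Equation (11) gives $(v,Su)\ge0$ and $\|u\|\le2\|H_d\|$. Equation (13) becomes

$$
\Pi(\ell)=(v,SH_\ell)+\gamma(u,\mathcal L_1H_\ell). \tag{15}
$$

Since $(v,SH_d)=(v,Sv)+(v,Su)$, we obtain

$$
\Pi(d)\ge\alpha\|v\|^2-2\gamma\|H_d\|\,\|\mathcal L_1H_d\|. \tag{16}
$$

It remains to show that $v$ cannot be small. For the function $F$ of the Lemma, Eq. (10) rearranges to

$$
(H_d,\mathcal L_HF)=(v,\mathcal L_HF-SF)-\gamma(u,\mathcal L_1F). \tag{17}
$$

Because $\gamma\le\gamma_0\sqrt n/d$, we can choose $\gamma_0$ so that the last term is at most half the left side in magnitude. Also, $\|SF\|^2\le9\alpha^2\|F\|^2\le Cn^4d^2$. The Cauchy-Schwarz inequality then gives

$$
\|v\|^2\ge c\,\frac{n^6d^4}{n^3(1+nd^2)}=c\,n^2d^2\,\frac{nd^2}{1+nd^2}. \tag{18}
$$

We decrease $\gamma_0$ so that the friction term in Eq. (16) is at most $\alpha/2$ times this lower bound. Equation (14) follows, since $P(d)=(H_d,SH_d)\le C\alpha n^2d^2$.

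For the second statement, Eq. (12) bounds the first term of Eq. (15) by $C\alpha n^2d\ell$. The norm $\|\mathcal L_1H_\ell\|$ is bounded for $a\le\ell\le d$, so for small $\gamma_0$ the second term is at most $\alpha n^2da$. Finally, $G_a-G_d\ge c$ in the bulk for $d/4\le|x-y|\le d/2$. Hence $P(d)\ge\alpha\|H_d\|^2\ge c\alpha n^2d^2$. ∎

### 5.4 Construction of the three-vortex observable

Gradients of two-point kernels act here on the first argument. The Hamiltonian velocity of vortex $i$ is

$$
\sum_{j\ne i}\kappa_j\nabla^\perp G_a(z_i,z_j)+\kappa_i\nabla^\perp U(z_i).
$$

Hence $\mathcal L_HH_d$ equals $I(J)$ plus terms with a single sign factor, where

$$
J(x_1,x_2,x_3)=\sum_{(i,j,l)}\nabla(G_a-G_d)(x_i,x_j)\cdot\nabla^\perp G_a(x_i,x_l),
$$

and the sum runs over the permutations of $(1,2,3)$.

**Choice of kernel.** Take $|x_1|\le1/4$, $x_2=x_1+(d/2,0)$ and $x_3=x_1+(0,2d)$. For small $d_0$, all three points lie within radius $1/2$. For $|x|\le1/2$ we have $G_a(x,y)=g_a(x-y)+\ln|1-x\bar y|$, and the image term has bounded derivatives.

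Only the pair $(x_1,x_2)$ is closer than $d$. With $M_0=\int_{|x|<1/2}\phi<1$, we find

$$
J=\frac{2(1-M_0)}{d}\Big(\frac1{2d}-\frac8{17d}\Big)+O(1)=\frac{1-M_0}{17d^2}+O(1),
$$

where the $O(1)$ term comes from the images. The coefficient of $d^{-2}$ depends continuously on the shape of the triangle, and does not involve $a$ while all sides exceed $d/4$. Thus $J\ge c/d^2$ on a fixed neighborhood of this shape, provided $d_0$ is small.

Let $\eta\ge0$ be a smooth bump supported in that neighborhood, and let $\zeta\ge0$ be a smooth bump supported in $|x|\le1/4$. Define $W$ as the symmetrization of

$$
\zeta(x_1)\,\eta\Big(\frac{x_2-x_1}d,\frac{x_3-x_1}d\Big).
$$

It is supported on triangles with sides between $d/4$ and $3d$, a set of volume $O(d^4)$. It satisfies

$$
|\nabla W|\le C/d,\qquad|\nabla^2W|\le C/d^2,\qquad\Big|\sum_i\nabla_iW\Big|\le C. \tag{19}
$$

The last bound holds because a common translation changes only $\zeta$.

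By antisymmetry and Eq. (9), $(H_d,\mathcal L_HF)=-\tfrac16(2n)^3\int JW$. This gives the first estimate of the Lemma. The second follows directly from Eq. (9).

**Advection by a fourth vortex.** Write $\mathcal L_HF=I(Q)+F_2$, where

$$
Q(x_1,\dots,x_4)=\sum_{i\ne j}\nabla^\perp G_a(x_i,x_j)\cdot\nabla_iW(\text{the three points other than }x_j).
$$

The image terms in $Q$ are $O(1/d)$. The $g_a$ terms for $(i,j)$ and $(j,i)$ combine to

$$
\nabla^\perp g_a(x_i-x_j)\cdot\big[\nabla_1W(x_i,x',x'')-\nabla_1W(x_j,x',x'')\big],
$$

where $x'$ and $x''$ are the other two points. Since $|\nabla g_a(y)|\le1/|y|$, Eq. (19) gives $|Q|\le C/d^2$, uniformly in $a$.

If $Q\ne0$, three of the points, say $x_1,x_2,x_3$, form a triangle in the support of $W$. When $\varrho=|x_4-x_1|\ge10d$, only $j=4$ contributes, and

$$
Q=\nabla^\perp G_a(x_1,x_4)\cdot\sum_i\nabla_iW+\sum_i\big[\nabla^\perp G_a(x_i,x_4)-\nabla^\perp G_a(x_1,x_4)\big]\cdot\nabla_iW.
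$$

The two terms are $O(\varrho^{-1})$ and $O(\varrho^{-2})$. Since $\varrho\le2$, we have $|Q|\le C(d+\varrho)^{-2}$ in all cases. Therefore $\int Q^2\le Cd^2$, and $\|I(Q)\|^2\le Cn^4d^2$.

**Advection within the triple.** The remainder $F_2$ describes a vortex moved by another member of its triple or by its own image. One sign is then squared, so

$$
F_2=\sum_{i<j}\kappa_i\kappa_j\sum_{l\ne i,j}Z(z_i,z_j,z_l),
$$

where $|Z|\le C/d^2$ and $Z$ vanishes outside the support of $W$. Averaging over signs and Poisson positions gives

$$
\|F_2\|^2=2n^2\!\iint\Big[\Big(2n\!\int Z\,dx_3\Big)^2+2n\!\int Z^2\,dx_3\Big]dx_1\,dx_2\le C(n^4d^2+n^3).
$$

This proves the third estimate. ∎

## 6. Forcing in the Presence of a Persistent Current

In the stirring experiment reviewed in Ref. [3], circulation accumulated around a central barrier. Such a current strongly enhances the upscale transfer.

We set $\gamma=0$ and add the term $\Gamma\sum_i\kappa_ig_{1/2}(z_i)$ to $H$. This models $\Gamma$ quanta of circulation held by a broad pinning potential. The term is smooth on the scale of the trap, and we count it as large-scale energy. It adds to $\mathcal L_H$ the differential rotation

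$$
\Gamma\mathcal L_\Omega=\Gamma\sum_i\Omega(r_i)\,\partial_{\theta_i},\qquad \Omega(r)=-g_{1/2}'(r)/r.
$$

The angular velocity $\Omega(r)$ is $\pi$ times the average of $\phi_{1/2}$ within radius $r$, so it is strictly decreasing. The rotation preserves $\mu$, and Sec. 5.2 applies unchanged.

We now choose the bias by $\lambda b=-(\Delta\phi)\big((x-y)/d\big)$. This kernel has zero integral, so the added power is concentrated near the scale $d$. Define

$$
P_0=4\pi^2\alpha n^2d^2\int\phi(y/d)\,\phi_a(y)\,dy\ \ge\ c\alpha n^2d^2 .
$$

**Result 3.** *For all $n>0$, $\alpha>0$ and $4a\le d\le\ell\le1/2$,*

$$
\limsup_{\Gamma\to\infty}\Big|\frac{\Pi(\ell)}{P_0}-1\Big|\le C\Big[\frac{d^2}{\ell^2}+\ell\ln\frac{e\ell}d+\Big(\frac{\ell^3}d\Big)^{1/2}\Big]. \tag{20}
$$

*The upscale flux is thus asymptotically constant, and equal to the added power, throughout $d\ll\ell\ll d^{1/3}$.*

*Proof.* By Eq. (9), $P(\ell)=2\alpha n^2\iint\lambda b\,(G_a-G_\ell)$. For $|x|\le1-\ell$ the image terms cancel. Integrating by parts, the $y$ integral is

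$$
2\pi d^2\int\phi(y/d)\,[\phi_a(y)-\phi_\ell(y)]\,dy,
$$

in which the $\phi_\ell$ term contributes $O(d^4/\ell^2)$. The remaining values of $x$ cover an area $O(\ell)$, and there the $y$ integral is $O(d^2\ln(e\ell/d))$. This accounts for the first two terms of Eq. (20). By Eq. (13), it remains to bound $(u,SH_\ell)$.

Equation (11) bounds $\|u\|$ independently of $\Gamma$. Every sequence $\Gamma\to\infty$ therefore has a subsequence along which $u$ converges weakly, say to $u_\infty$. Dividing Eq. (10) by $\Gamma$ gives $(u_\infty,\mathcal L_\Omega F)=0$ for all smooth test functions $F$.

Expand $u_\infty$ in angular harmonics $e^{i\sum_jm_j\theta_j}$. Each coefficient must vanish wherever $\sum_jm_j\Omega(r_j)\ne0$. Since $\Omega$ is strictly monotone, this holds for almost all radii unless every $m_j$ is zero. Hence $u_\infty$ depends only on radii and signs.

Let an overbar denote the average over all the angles $\theta_j$. Passing to the limit in Eq. (11) gives $\alpha\|u_\infty\|^2\le(u_\infty,\bar A)$. Therefore

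$$
|(u_\infty,SH_\ell)|\le\alpha^{-1}\,\|\bar A\|\;\|\overline{SH_\ell}\|. \tag{21}
$$

Suppose that a kernel $k(x,y)$ vanishes for $|x-y|\ge\ell$. At fixed radii it is nonzero on a fraction at most $\ell/|x|$ of the angles. The Cauchy-Schwarz inequality then gives

$$
\iint\bar k^{\,2}\le2\pi\ell\,\sup_x\int k^2\,dy .
$$

Together with Eq. (12), this yields $\|\overline{SH_\ell}\|\le C\alpha n\ell^{3/2}$, and likewise $\|\bar A\|\le C\alpha nd^{3/2}$. The right side of Eq. (21) is thus at most $C\alpha n^2(d\ell)^{3/2}$. Dividing by $P_0$ gives the last term of Eq. (20). ∎

The shear that drives this transfer is imposed from outside. Result 3 therefore does not describe a self-generated cascade through neighboring scales.

## 7. Conclusions

We have shown that the disordered vortex distributions sought in Ref. [3] can be sustained indefinitely in a dissipative vortex model. The essential ingredient is the injection of like-sign pairs, at the rate given by Eq. (7). A weak small-scale bias turns this state into one with a steady inverse energy flux. The flux is at least a fixed fraction of the power added below the forcing scale, and in a strong persistent current it approaches the whole of the added power.

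These are results about a model. It assumes uniform density and instantaneous vortex placement, and it omits sound, thermal diffusion of vortices and heating of the condensate. Result 1 is exact for all parameters. Results 2 and 3 concern the first-order response to the bias, and we have not shown that the allowed range of $\epsilon$ is uniform in system size or damping. Result 2 requires friction to be weak compared with the drag, and its constant has not been evaluated. Result 3 neglects friction.

A $k^{-5/3}$ range and the spontaneous growth of large Onsager clusters under strong forcing remain unproved. The steady state of Sec. 4 offers an exactly known reference against which experiments and simulations of that regime can be calibrated.
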